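\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NW}{{\sf NW}}
\newcommand{\NE}{{\sf NE}}
\newcommand{\SW}{{\sf SW}}
\newcommand{\SE}{{\sf SE}}
\newcommand{\mm}{{\mathfrak m}}

\begin{document}
\pagestyle{plain}

\title{Minimal equations for Kazhdan--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give explicit minimal generators for every Kazhdan--Lusztig ideal of type $A$, and hence minimal local equations for every Schubert variety in the flag variety. We also show that the number of excess equations is monotone under pattern containment.
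\end{abstract}

\maketitle

\section{Introduction and Results}

Fix a field $\Bbbk$, and let $B_+,B_-\subset GL_n$ be the groups of upper and lower triangular matrices. For $w\in{\mathfrak S}_n$, let $M_w$ be the permutation matrix with $1$'s in positions $(i,w(i))$. The \emph{Schubert variety} $X_w$ is the closure of $B_-M_wB_+/B_+$ in $GL_n/B_+$. Its codimension is the length $\ell(w)$.

Given $e=(i,j)\in[n]^2$ and a matrix $M$, write $M^{[e]}$ for the northwest $i\times j$ submatrix, and put $r_e(w)=\operatorname{rank}M_w^{[e]}$. Then $X_w$ contains the point $M_vB_+$ exactly when $r_e(v)\leq r_e(w)$ for all $e$, that is, when $v\geq w$ in Bruhat order. We use the Rothe diagram and W.~Fulton's essential set \cite{Fulton}:
\begin{align*}
D(w)&=\{(i,j): j<w(i),\ i<w^{-1}(j)\},\\
E(w)&=\{(i,j)\in D(w): (i+1,j),(i,j+1)\notin D(w)\}.
\end{align*}
Let $Z^{(v)}$ be obtained from $M_v$ by placing a variable in each box of $D(v)$, and let $R$ be the polynomial ring in these variables.

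\begin{definition}[\cite{WY:governing}]
For $v\geq w$, the \emph{Kazhdan--Lusztig ideal} $I_{v,w}\subset R$ is generated by the minors of size $r_e(w)+1$ of $(Z^{(v)})^{[e]}$, for all $e\in[n]^2$.
\end{definition}

It is enough to take $e\in E(w)$. Near $M_vB_+$, the variety $X_w$ is the product of $\operatorname{Spec}R/I_{v,w}$ with an affine space, and every point of $X_w$ is a $B_-$-translate of such a point. So these ideals give the local equations of all Schubert varieties in $GL_n/B_+$; see the survey \cite{WY:survey}. They include Fulton's Schubert determinantal ideals, and they describe type $A$ quiver loci \cite{KR}.

A.~Woo--A.~Yong \cite{WY:Grobner} proved that the defining minors are a Gr\"obner basis, but these minors are very redundant. To our knowledge, minimal generators have been found only in special cases. A.~Cortez \cite{Cortez} and L.~Manivel \cite{Manivel} described the generic singularities. H.~\'Ulfarsson--A.~Woo \cite{UW} gave minimal equations at the most singular point of $X_w$ when $X_w$ is a local complete intersection (lci). The closest result to ours is that of S.~Gao--A.~Yong \cite{GY}, who showed that Schubert determinantal ideals are minimally generated by their \emph{elusive minors}. Reduced Gr\"obner bases of those ideals were then studied in \cite{Stelzer, MS}.

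We treat all pairs $(v,w)$, and in fact arbitrary northwest rank conditions. Fix $v\in{\mathfrak S}_n$, a set $E\subseteq[n]^2$, and integers $r_e\geq r_e(v)$ for $e\in E$. Define
\[I_e=\langle \text{minors of size $r_e+1$ of $(Z^{(v)})^{[e]}$}\rangle,\qquad I=\sum_{e\in E}I_e,\qquad \rho_e=r_e-r_e(v).\]
The choice $E=E(w)$, $r_e=r_e(w)$ gives $I=I_{v,w}$.

We call the $1$ in position $(a,v(a))$ the \emph{dot} $a$. Write $a\succ b$ if $a<b$ and $v(a)>v(b)$. There is one variable $z_{ab}$ for each pair $a\succ b$; it lies in the row of dot $a$ and the column of dot $b$. A position $e=(i,j)$ divides the dots into four sets:
\begin{align*}
\NW_e&=\{c\leq i: v(c)\leq j\}, & \NE_e&=\{c\leq i: v(c)>j\},\\
\SW_e&=\{c>i: v(c)\leq j\}, & \SE_e&=\{c>i: v(c)>j\}.
\end{align*}
The rows and columns through the dots of $\NW_e$ form a unitriangular block of $(Z^{(v)})^{[e]}$, of size $r_e(v)$. Let $Y^e$ be its Schur complement. This matrix has rows indexed by $\NE_e$, columns indexed by $\SW_e$, and entries
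\begin{equation}\label{eqn:Y}
Y^e_{ab}=\sum_{k\geq0}\ \sum_{\substack{a\succ c_1\succ\cdots\succ c_k\succ b\\ c_1,\ldots,c_k\in\NW_e}}(-1)^k z_{ac_1}z_{c_1c_2}\cdots z_{c_kb}.
\end{equation}
Thus $I_e$ is generated by the determinants
\[m^e_{A,B}=\det Y^e_{A,B},\qquad A\subseteq\NE_e,\quad B\subseteq\SW_e,\quad |A|=|B|=\rho_e+1.\]
We call these the \emph{minors belonging to} $e$, and we regard $(e,A,B)$ as part of the data of a minor. Up to sign, $m^e_{A,B}$ is the minor of $Z^{(v)}$ with rows $A\cup\NW_e$ and columns $v(B\cup\NW_e)$.

For two positions $e,f$, set
\[d(e,f)=|\NW_e\cap\SE_f|+|\SE_e\cap\NW_f|.\]
If one of $e,f$ is strictly northwest of the other, this counts the dots between them. Otherwise it is $0$. The next two definitions extend those of \cite{GY}, whose terminology we keep.

\begin{definition}\label{def:attend}
The minor $m^e_{A,B}$ \emph{attends} $f\in E$ if
\begin{equation}\label{eqn:attend}
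|A\cap\NE_f|+|B\cap\SW_f|-|A|-d(e,f)>\rho_f.
\end{equation}
\end{definition}

The left side of (\ref{eqn:attend}) is at most $\rho_e+1$, so attending $f$ forces $\rho_f\leq\rho_e$. When $\rho_f=\rho_e$, the inequality says that $m^f_{A,B}$ is also a minor and $d(e,f)=0$. In that case we say $m^e_{A,B}$ and $m^f_{A,B}$ are \emph{linked}.

\begin{definition}\label{def:elusive}
A \emph{class} is an equivalence class of minors for the relation generated by linking. A class is \emph{elusive} if no member $m^e_{A,B}$ attends an $f\in E$ with $\rho_f<\rho_e$.
\end{definition}

\begin{theorem}\label{thm:main}
A set of minors minimally generates $I$ if and only if it consists of exactly one member of each elusive class. In particular, this gives minimal generators for every Kazhdan--Lusztig ideal $I_{v,w}$, and their number does not depend on $\Bbbk$.
\end{theorem}

\begin{example}[Minors with the same $A$ and $B$ may both be needed]
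Let $v=4231$ and $w=2143$. Then $E(w)=\{(1,1),(3,3)\}$, and the only minors are
\[z_{14}\qquad\text{and}\qquad z_{14}-z_{12}z_{24}-z_{13}z_{34}.\]
Both have $A=\{1\}$ and $B=\{4\}$. Two dots lie between $(1,1)$ and $(3,3)$, so the minors are not linked, and neither can be omitted.
\end{example}

\begin{example}
Let $v=645231$ and $w=426153$. The data are as follows.
\[\begin{array}{c|ccccc}
e & (1,3) & (3,5) & (3,1) & (5,3) & (3,3)\\ \hline
\NE_e & 1 & 1 & 123 & 123 & 123\\
\SW_e & 456 & 456 & 6 & 6 & 456\\
\rho_e & 0&0&0&0&1
\end{array}\]
The only nonzero values of $d$ are $d((1,3),(3,5))=d((3,1),(5,3))=2$. There are twelve minors of size $1$. The four with $(A,B)=(\{1\},\{6\})$ form one class, and each of the other eight is a class by itself. A minor of size $2$ is elusive exactly when $1\notin A$ and $6\notin B$. Hence $I_{v,w}$ has ten minimal generators:
\begin{gather*}
z_{14},\quad z_{15},\quad z_{16},\quad z_{26},\quad z_{36},\quad z_{24}z_{35}-z_{25}z_{34},\\
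z_{1b}-z_{12}z_{2b}-z_{13}z_{3b}\ \ (b=4,5),\qquad z_{a6}-z_{a4}z_{46}-z_{a5}z_{56}\ \ (a=2,3).
\end{gather*}
\end{example}

For Kazhdan--Lusztig ideals, one can eliminate $d$ from the rule at the cost of using all positions.

\begin{proposition}\label{prop:simple}
Present $I_{v,w}$ using $E=[n]^2$ and $r_e=r_e(w)$. The elusive classes are unchanged if we declare that $m^e_{A,B}$ attends $f$ only when
\begin{itemize}
\item $f$ is weakly northeast of $e$ and $|A\cap\NE_f|>\rho_f$, or
\item $f$ is weakly southwest of $e$ and $|B\cap\SW_f|>\rho_f$.
\end{itemize}
\end{proposition}

Now take $v=(n+1,\ldots,2n,1,\ldots,n)\in{\mathfrak S}_{2n}$ and $E\subseteq[n]^2$. Then $I$ is an arbitrary ideal of northwest rank conditions on a generic $n\times n$ matrix $M$. This covers the ideals of alternating sign matrix varieties \cite{Weigandt}. Here $d=0$, and linked minors are equal as polynomials. The minor with rows $A$ and columns $B$ of $M$ is elusive if and only if
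\begin{equation}\label{eqn:generic}
|A\cap[i]|+|B\cap[j]|-|A|\leq r_f\quad\text{for all $f=(i,j)\in E$ with $r_f<|A|-1$.}
\end{equation}

The definition in \cite{GY} imposes (\ref{eqn:generic}) only when $A\subseteq[i]$ or $B\subseteq[j]$. For Schubert determinantal ideals the two lists of minors agree, since one contains the other and both are minimal. For other rank conditions they differ. For instance, if $r_{(2,2)}=0$ and $r_{(4,4)}=2$, then the minor with $A=B=\{1,2,3\}$ is redundant, although it passes the test of \cite{GY}. The antidiagonal Gr\"obner basis statement of \cite{GY} extends as well.

\begin{corollary}\label{cor:Grobner}
For any ideal of northwest rank conditions on a generic matrix, the elusive minors are both a minimal generating set and a Gr\"obner basis for every antidiagonal term order.
\end{corollary}

Let $\mu(v,w)$ be the minimal number of local equations of $X_w$ at $M_vB_+$. Define the \emph{excess} by
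\[\delta(v,w)=\mu(v,w)-\ell(w),\qquad \delta(w)=\max_{v\geq w}\delta(v,w).\]
By semicontinuity, the maximum is attained at the longest permutation $v=w_0$. \'Ulfarsson--Woo \cite{UW} characterized the $w$ with $\delta(w)=0$ by the avoidance of six patterns. Theorem~\ref{thm:main} computes the excess at every point.

\begin{corollary}\label{cor:lci}
The number $\mu(v,w)$ is the number of elusive classes of $I_{v,w}$. Hence $X_w$ is lci at $M_vB_+$ if and only if there are exactly $\ell(w)$ elusive classes.
\end{corollary}

In \cite[Section~1]{UW} it is asked whether, for each $k$, the condition $\delta(w)\leq k$ is characterized by pattern avoidance. (The indexing there differs from ours by a symmetry of the square, which respects pattern containment.) The answer is yes.

\begin{theorem}\label{thm:pattern}
Suppose $v\geq w$ and $v(c)=w(c)$. Let $\bar v,\bar w\in{\mathfrak S}_{n-1}$ be obtained by deleting row $c$ and column $v(c)$ from $M_v$ and $M_w$. Then $\delta(v,w)\geq\delta(\bar v,\bar w)$.

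Consequently, $\delta(w)\geq\delta(u)$ whenever $w$ contains the pattern $u$. So for every $k$, the set $\{w:\delta(w)\leq k\}$ is characterized by classical pattern avoidance.
\end{theorem}

Two further problems of \cite{UW} are not settled here. We do not prove that finitely many patterns suffice when $k>0$. Also, while Corollary~\ref{cor:lci} decides whether any given point is lci, we do not deduce from it their conjectured description of the non-lci locus by interval patterns.

\section{Proofs}

We use the following facts from \cite[Lemma~A.4]{KL} and \cite[Section~3]{WY:governing}. The matrix $Z^{(v)}$ gives coordinates on the cell $\Omega_v=B_+M_vB_+/B_+$, and $I_{v,w}$ is the ideal of the scheme $X_w\cap\Omega_v$. There is a unipotent subgroup $U\subseteq B_-$ whose action identifies $U\times\Omega_v$ with an open neighborhood of $M_vB_+$. For each $B_-$-stable closed subscheme $X$ of $GL_n/B_+$, this restricts to an open embedding
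\begin{equation}\label{eqn:slice}
U\times(X\cap\Omega_v)\hookrightarrow X.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
Grade $R$ by ${\mathbb Z}^n$, with $\deg z_{ab}=\epsilon_a-\epsilon_b$. Since $a<b$, this grading is positive. By (\ref{eqn:Y}), the minor $m^e_{A,B}$ is homogeneous of degree
\[\epsilon_{A,B}=\sum_{a\in A}\epsilon_a-\sum_{b\in B}\epsilon_b.\]
As $A$ and $B$ are disjoint, the degree determines $(A,B)$. Let $\mm$ be the ideal generated by the variables. By the graded Nakayama lemma, a set of minors minimally generates $I$ if and only if it gives a basis of $I/\mm I$. We will show three things about the images of the minors in $I/\mm I$:
\begin{enumerate}
\item members of the same class have the same image;
\item members of a class that is not elusive have image $0$;
\item the images of the elusive classes are linearly independent.
\end{enumerate}
Together these prove the theorem.

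Let $N$ be the $n\times n$ matrix with $N_{ab}=z_{ab}$ if $a\succ b$, and $N_{ab}=0$ otherwise. For $P\subseteq[n]$, let $\pi_P$ be the diagonal $0/1$ matrix supported on $P$, and put
\[W^P=N(1+\pi_PN)^{-1}=(1+N\pi_P)^{-1}N.\]
The entry $W^P_{ab}$ is the sum (\ref{eqn:Y}) with $P$ in place of $\NW_e$. Start from the identity $N(1+\pi_QN)-(1+N\pi_P)N=N(\pi_Q-\pi_P)N$. Multiplying it by $(1+N\pi_P)^{-1}$ on the left and by $(1+\pi_QN)^{-1}$ on the right gives
\begin{equation}\label{eqn:resolvent}
W^P-W^Q=W^P(\pi_Q-\pi_P)W^Q.
\end{equation}

\begin{lemma}\label{lemma:pivot}
Suppose $\NW_e\subseteq Q$ and $Q\cap\SE_e=\emptyset$. Then for every minor $m^e_{A,B}$,
\[\det W^Q_{A,B}\equiv m^e_{A,B}\pmod{\mm I_e}.\]
In particular, all minors of size $\rho_e+1$ of the $\NE_e\times\SW_e$ block of $W^Q$ lie in $I_e$.
\end{lemma}
\begin{proof}
Along a chain $a\succ c_1\succ\cdots\succ b$, the dots move southwest. Suppose $a\in\NE_e$, $b\in\SW_e$, and the chain avoids $\SE_e$. Then it consists of a nonempty run in $\NE_e$, followed by a possibly empty run in $\NW_e$, followed by a nonempty run in $\SW_e$. Cut the chain at the last dot of the first run and at the first dot of the last run. This factors the $\NE_e\times\SW_e$ block of $W^Q$ as $SY^eT$, where $S$ is the $\NE_e\times\NE_e$ block of $(1+N\pi_Q)^{-1}$ and $T$ is the $\SW_e\times\SW_e$ block of $(1+\pi_QN)^{-1}$. Both $S$ and $T$ are congruent to identity matrices modulo $\mm$. Now apply the Cauchy--Binet formula.
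\end{proof}

The next lemma proves (1) and (2).

\begin{lemma}\label{lemma:attend}
Suppose $m^e_{A,B}$ attends $f$. If $\rho_f=\rho_e$, then $m^e_{A,B}-m^f_{A,B}\in\mm I$. If $\rho_f<\rho_e$, then $m^e_{A,B}\in\mm I$.
\end{lemma}
\begin{proof}
Let $d=d(e,f)$, and set
\[Q=\NW_e\cup(\NW_f\setminus\SE_e),\qquad Q'=\NW_f\cup(\NW_e\setminus\SE_f).\]
Lemma~\ref{lemma:pivot} applies to $(e,Q)$ and to $(f,Q')$. The symmetric difference of $Q$ and $Q'$ is $(\NW_e\cap\SE_f)\cup(\SE_e\cap\NW_f)$, which has $d$ elements.

If $\rho_f=\rho_e$, then $d=0$ and $Q=Q'$. Hence both minors are congruent to $\det W^Q_{A,B}$ modulo $\mm I$.

Suppose $\rho_f<\rho_e$. Put $A'=A\cap\NE_f$, $B'=B\cap\SW_f$ and $s=|A'|+|B'|-|A|$, so that $s-d>\rho_f$. Write ${\mathcal I}_s(X)$ for the ideal of minors of size $s$ of a matrix $X$. Expand $\det W^Q_{A,B}$ along the rows $A'$. Each minor on these rows that occurs uses at least $|A'|-|B\setminus B'|=s$ columns from $B'$. Expanding again along $s$ such columns shows that
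\[\det W^Q_{A,B}\in{\mathcal I}_s(W^Q_{A',B'}).\]
By (\ref{eqn:resolvent}), we have $W^Q_{A',B'}=X+FG$, where $X=W^{Q'}_{A',B'}$, the matrix $F$ has $d$ columns, and $G$ has $d$ rows. Since
\[X+FG=\begin{pmatrix}1&F\end{pmatrix}\begin{pmatrix}X&0\\0&1_d\end{pmatrix}\begin{pmatrix}1\\G\end{pmatrix},\]
Cauchy--Binet gives ${\mathcal I}_s(X+FG)\subseteq{\mathcal I}_{s-d}(X)$. The last ideal lies in $I_f$, by Lemma~\ref{lemma:pivot} and the inequality $s-d>\rho_f$.

Thus $\det W^Q_{A,B}\in I_f$. This polynomial is homogeneous of degree $\epsilon_{A,B}$. No minor belonging to $f$ has that degree, because $|A|\neq\rho_f+1$. Hence $\det W^Q_{A,B}\in\mm I_f$, and $m^e_{A,B}\in\mm I$ by Lemma~\ref{lemma:pivot}.
\end{proof}

To prove (3), we first show that all relations among the ideals $I_e$ come from pairs. We use a theorem of A.~Ramanathan \cite{Ramanathan} (see also \cite[Chapters~1 and~2]{BK}): \emph{over an algebraically closed field, a scheme-theoretic intersection of reduced unions of Schubert varieties is reduced.}

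\begin{lemma}\label{lemma:pairs}
The kernel of the sum map $\bigoplus_{e\in E}I_e\to I$ is spanned by the elements having $g$ in a coordinate $e$, having $-g$ in a coordinate $f\neq e$, and having $0$ elsewhere, where $g\in I_e\cap I_f$.
\end{lemma}
\begin{proof}
We may extend scalars so that $\Bbbk$ is algebraically closed, and we may discard the $e$ with $I_e=0$. Each remaining $e=(i,j)$ satisfies
\[\max(0,i+j-n)\leq r_e<\min(i,j).\]
So there is a $u_e\in{\mathfrak S}_n$ with $E(u_e)=\{e\}$ and $r_e(u_e)=r_e$, and then $I_e=I_{v,u_e}$.

We claim that for every $f\in E$,
\begin{equation}\label{eqn:distributive}
I_f\cap\sum_{e\neq f}I_e=\sum_{e\neq f}(I_f\cap I_e).
\end{equation}
The left side contains the right side, and the two have the same zero set. By (\ref{eqn:slice}), the right side is the ideal of $X\cap\Omega_v$, where $X$ is the scheme-theoretic intersection of the reduced unions $X_{u_f}\cup X_{u_e}$. The scheme $X$ is reduced by Ramanathan's theorem, so $X\cap\Omega_v$ is reduced by (\ref{eqn:slice}). Thus the right side is radical, and (\ref{eqn:distributive}) follows.

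Now suppose $\sum_e g_e=0$ with $g_e\in I_e$, and fix $f$. Then $g_f$ lies in the left side of (\ref{eqn:distributive}). So we can clear the coordinate $f$ by subtracting elements of the stated form. Induction on $|E|$ finishes the proof.
\end{proof}

As in \cite{GY}, we detect minors by evaluating at sparse matrices. Say that a point $p\in\Omega_v$ \emph{isolates} $m^e_{A,B}$ if this is the only minor belonging to $e$ that is nonzero at $p$.

\begin{lemma}\label{lemma:points}
Let $m^e_{A,B}$ be a minor and let $f\in E$.
\begin{enumerate}
\item[(a)] There is a point $p_{A,B}$, depending only on $A$ and $B$, that isolates $m^e_{A,B}$ and at which $m^e_{A,B}$ takes the value $1$.
\item[(b)] If $m^e_{A,B}$ does not attend $f$, then there is a point that isolates $m^e_{A,B}$ and at which $I_f$ vanishes.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t=|A|$, and note that $a\succ b$ for all $a\in A$ and $b\in B$.

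For (a), list $A=\{a_1<\cdots<a_t\}$ and $B=\{b_1<\cdots<b_t\}$. Set $z_{a_sb_s}=1$ for each $s$, and set all other variables to $0$. By (\ref{eqn:Y}), the matrix $Y^e$ then has $1$'s in the positions $(a_s,b_s)$ and $0$'s elsewhere.

For (b), let
\[k=\max(0,\,|A\cap\NE_f|+|B\cap\SW_f|-t),\qquad h=\min(k,d(e,f)).\]
The hypothesis says that $k-h\leq\rho_f$. Pair the elements of $A\setminus\NE_f$ with elements of $B\cap\SW_f$ for as long as possible, and complete the pairing arbitrarily. This gives enumerations $A=\{a_1,\ldots,a_t\}$ and $B=\{b_1,\ldots,b_t\}$ such that $(a_s,b_s)\in\NE_f\times\SW_f$ exactly when $s\leq k$.

Choose distinct dots $c_1,\ldots,c_h$ in $(\NW_e\cap\SE_f)\cup(\SE_e\cap\NW_f)$. They do not lie in $A\cup B$, and they index no row or column of $Y^e$ or $Y^f$. For $s\leq h$ we have $a_s\in\NE_e\cap\NE_f$ and $b_s\in\SW_e\cap\SW_f$, so $a_s\succ c_s\succ b_s$. Define $p$ by
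\begin{align*}
&z_{a_sb_s}=1 &&\text{if } s>h,\\
&z_{a_sb_s}=1,\quad z_{a_sc_s}=z_{c_sb_s}=1 &&\text{if } s\leq h \text{ and } c_s\in\SE_e\cap\NW_f,\\
&z_{a_sb_s}=0,\quad z_{a_sc_s}=z_{c_sb_s}=1 &&\text{if } s\leq h \text{ and } c_s\in\NW_e\cap\SE_f,
\end{align*}
with all other variables equal to $0$.

By (\ref{eqn:Y}), the nonzero entries of $Y^e(p)$ and $Y^f(p)$ can occur only in the positions $(a_s,b_s)$. In the three cases above, the entry of $Y^e(p)$ is $1$, $1$ and $-1$, respectively. So $p$ isolates $m^e_{A,B}$. In the last two cases, the entry of $Y^f(p)$ is $0$. Hence $Y^f(p)$ has only $k-h\leq\rho_f$ nonzero entries, and $I_f$ vanishes at $p$.
\end{proof}

For a minor $m^e_{A,B}$, define a linear map $\gamma^e_{A,B}:I_e\to\Bbbk$ as follows. Given $g\in I_e$, let $g'$ be its homogeneous component of degree $\epsilon_{A,B}$, and put $\gamma^e_{A,B}(g)=g'(p_{A,B})$. Write $g'$ as a combination of the minors belonging to $e$, with homogeneous coefficients. The coefficient of $m^e_{A,B}$ has degree $0$, so it is a scalar. Evaluating at $p_{A,B}$ shows that this scalar is $\gamma^e_{A,B}(g)$. It follows that $\gamma^e_{A,B}$ vanishes on $\mm I_e$, and that
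\begin{equation}\label{eqn:evaluate}
g'(p)=\gamma^e_{A,B}(g)\,m^e_{A,B}(p)\quad\text{for every $p$ that isolates $m^e_{A,B}$.}
\end{equation}

Fix an elusive class ${\mathcal C}$. All of its members have the same $A$ and $B$. Define
\[\phi_{\mathcal C}:\bigoplus_{e\in E}I_e\to\Bbbk,\qquad \phi_{\mathcal C}\big((g_e)_{e\in E}\big)=\sum_{e\,:\,m^e_{A,B}\in{\mathcal C}}\gamma^e_{A,B}(g_e).\]
We claim that $\phi_{\mathcal C}$ descends to $I$. By Lemma~\ref{lemma:pairs}, it suffices to show that $\phi_{\mathcal C}$ kills the element with $g$ in coordinate $e$ and $-g$ in coordinate $f$, where $g\in I_e\cap I_f$. We may assume that $g$ is homogeneous of degree $\epsilon_{A,B}$. There are two cases.

Suppose that $m^e_{A,B}$ lies in ${\mathcal C}$ and attends $f$, or that the same holds with $e$ and $f$ exchanged. Since ${\mathcal C}$ is elusive, $\rho_e=\rho_f$. So $m^e_{A,B}$ and $m^f_{A,B}$ are linked, and both lie in ${\mathcal C}$. The value of $\phi_{\mathcal C}$ is then $g(p_{A,B})-g(p_{A,B})=0$.

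Otherwise, each of the two coordinates contributes $0$. Indeed, if $m^e_{A,B}\in{\mathcal C}$, then it does not attend $f$. Take $p$ from Lemma~\ref{lemma:points}(b). We have $g(p)=0$ because $g\in I_f$, so $\gamma^e_{A,B}(g)=0$ by (\ref{eqn:evaluate}). The same argument applies with $e$ and $f$ exchanged. This proves the claim.

The resulting linear functional on $I$ vanishes on $\mm I=\sum_e\mm I_e$. It takes the value $1$ on the members of ${\mathcal C}$ and $0$ on all other minors. This proves (3), and with it the theorem. \qed

\subsection{Proof of Proposition~\ref{prop:simple}}
If $f$ is weakly northeast of $e$, then $d(e,f)=0$ and $B\subseteq\SW_f$. So (\ref{eqn:attend}) reduces to $|A\cap\NE_f|>\rho_f$. The southwest case is symmetric. Thus the new rule is the restriction of Definition~\ref{def:attend} to such pairs $(e,f)$.

Let ${\mathcal C}$ be an elusive class for the restricted rule. Suppose $m=m^e_{A,B}\in{\mathcal C}$ satisfies (\ref{eqn:attend}) for some $f$ strictly northwest or strictly southeast of $e$. We show that $m^f_{A,B}$ is a minor in ${\mathcal C}$.

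Let $e'$ and $e''$ be the northeast and southwest corners of the rectangle spanned by $e$ and $f$. Put
\[t=|A|,\qquad \alpha=|A\cap\NE_f|=|A\cap\NE_{e'}|,\qquad \beta=|B\cap\SW_f|=|B\cap\SW_{e''}|.\]
For any permutation $u$, the number $r_e(u)+r_f(u)-r_{e'}(u)-r_{e''}(u)$ counts the $1$'s of $M_u$ between $e$ and $f$. It is nonnegative for $u=w$, and it equals $d(e,f)$ for $u=v$. Therefore $\rho_f+d(e,f)\geq\rho_{e'}+\rho_{e''}-\rho_e$, and (\ref{eqn:attend}) gives
\[\alpha+\beta\geq(\rho_{e'}+1)+(\rho_{e''}+1).\]
Since ${\mathcal C}$ is elusive for the restricted rule, either $\alpha\leq\rho_{e'}$, or else $\alpha=t=\rho_{e'}+1$ and $m^{e'}_{A,B}\in{\mathcal C}$. The same alternative holds for $\beta$ and $e''$. The displayed inequality forces the second option in both. Now $f$ is weakly southwest of $e'$, and $\beta=t>\rho_f$. So $m^{e'}_{A,B}$ attends $f$ under the restricted rule, and hence $\rho_f=\rho_e$ and $m^f_{A,B}\in{\mathcal C}$.

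It follows that ${\mathcal C}$ is an elusive class for the original rule. Conversely, an elusive class for the original rule is a union of elusive classes for the restricted rule. By what we just proved, it is a single one. \qed

\subsection{Proof of Corollary~\ref{cor:Grobner}}
Minimality is Theorem~\ref{thm:main}. For an antidiagonal term order, the minors belonging to $e$ are a Gr\"obner basis of $I_e$ \cite[Theorem~B]{KM}. Moreover, the initial ideal of a sum of Schubert determinantal ideals is the sum of their initial ideals; see \cite[Section~7.2]{Knutson} and \cite{Weigandt}. So the minors belonging to the various $e\in E$ together form a Gr\"obner basis of $I$.

Suppose a minor with rows $A$ and columns $B$ violates (\ref{eqn:generic}) at $f=(i,j)$. At least $|A\cap[i]|+|B\cap[j]|-|A|>r_f$ of its antidiagonal entries lie in $M^{[f]}$. Any $r_f+1$ of these form the antidiagonal of a smaller minor belonging to $f$. By induction on size, the initial term of every minor is divisible by that of an elusive minor. \qed

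\subsection{Proof of Corollary~\ref{cor:lci}}
By (\ref{eqn:slice}), we have $\mu(v,w)=\dim_{\Bbbk}I_{v,w}/\mm I_{v,w}$. By Theorem~\ref{thm:main}, this is the number of elusive classes. The flag variety is smooth, so $X_w$ is lci at a point exactly when its ideal there can be generated by $\operatorname{codim}X_w=\ell(w)$ elements. \qed

\subsection{Proof of Theorem~\ref{thm:pattern}}
We realize the pattern as the fixed locus of a subtorus, an idea used by S.~Billey--T.~Braden \cite{BB} for Kazhdan--Lusztig polynomials. Since the excess does not depend on the field, assume that $\Bbbk$ is algebraically closed.

For $e\in[n]^2$, let $\bar e$ record the size of the northwest submatrix at $e$ after row $c$ and column $v(c)$ are deleted. Then
\begin{equation}\label{eqn:delete}
r_e(w)-r_{\bar e}(\bar w)=r_e(v)-r_{\bar e}(\bar v)=\begin{cases}1&\text{if } c\in\NW_e,\\0&\text{otherwise.}\end{cases}
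\end{equation}
In particular, $v\geq w$ if and only if $\bar v\geq\bar w$.

Let $g\mapsto\bar g$ be the map on $R$ that sets all variables $z_{ac}$ and $z_{cb}$ to zero. It turns $Z^{(v)}$ into $Z^{(\bar v)}$ with one row and one column inserted, whose only nonzero entry is the dot $c$. This identifies $\Omega_{\bar v}$ with a coordinate subspace of $\Omega_v$. By (\ref{eqn:delete}), the map sends $I_{v,w}$ onto $I_{\bar v,\bar w}$.

Take minimal generators $m^e_{A,B}$ of $I_{v,w}$. Let ${\mathcal G}_1$ consist of those with $c\in A\cup B$, and let ${\mathcal G}_0$ consist of the rest. If $g\in{\mathcal G}_1$, then the $c$-th coordinate of $\deg g$ is nonzero, so $\bar g=0$. Hence the $\bar g$ with $g\in{\mathcal G}_0$ generate $I_{\bar v,\bar w}$, and
\begin{equation}\label{eqn:G0}
|{\mathcal G}_0|\geq\mu(\bar v,\bar w).
\end{equation}

By (\ref{eqn:slice}), there is a point $x\in\Omega_{\bar v}$ in the dense $B_-$-orbit of $X_{\bar w}$. Its northwest ranks are those of $\bar w$. Viewed in $\Omega_v$, its northwest ranks are those of $w$, so it lies in the dense orbit of $X_w$. By (\ref{eqn:slice}) again, both $X_{\bar w}\cap\Omega_{\bar v}$ and $X_w\cap\Omega_v$ are smooth at $x$. Their codimensions in $\Omega_{\bar v}$ and $\Omega_v$ are $\ell(\bar w)$ and $\ell(w)$. In particular, the differentials $dg_x$ for $g\in{\mathcal G}_0\cup{\mathcal G}_1$ span a space of dimension $\ell(w)$.

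If $g\in{\mathcal G}_0$, then the $c$-th coordinate of $\deg g$ is zero. So each monomial of $g-\bar g$ is divisible by a product $z_{ac}z_{cb}$, and therefore $dg_x=d\bar g_x$. These differentials span a space of dimension $\ell(\bar w)$. We conclude that
\[|{\mathcal G}_1|\geq\ell(w)-\ell(\bar w).\]
Adding this to (\ref{eqn:G0}) gives $\delta(v,w)\geq\delta(\bar v,\bar w)$.

For the second statement, induction reduces us to the case where $u=\bar w$ is obtained from $w$ by deleting one entry, say in row $c$. Choose $\bar v\geq\bar w$ with $\delta(\bar v,\bar w)=\delta(\bar w)$. Form $v$ from $\bar v$ by inserting a dot at $(c,w(c))$. Then $v\geq w$ by (\ref{eqn:delete}), and
\[\delta(w)\geq\delta(v,w)\geq\delta(\bar v,\bar w)=\delta(u).\]
Thus $\{w:\delta(w)\leq k\}$ is closed under taking patterns. It therefore consists of the permutations that avoid the pattern-minimal elements of its complement. \qed

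\end{document}
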